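# Comonads for conjunctive guards, and guarded negation over finite structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the comonadic semantics of Abramsky and Marsden to arbitrary conjunctive-query guards and to guarded and unary negation, at every width and depth. We determine exactly which width and depth bounds on clique guards admit a comonad. We then show that the cofree coalgebras for guarded negation have finite first-order approximations. Consequently, over finite structures, the guarded negation fragment is exactly the part of first-order logic invariant under guarded negation bisimulation, with no width bound assumed. The same holds for unary negation.

## 1. Known results and new results

Abramsky and Marsden [AM] construct comonads on relational structures for atom, loose and clique guards. Their main results identify Kleisli morphisms with guarded simulation strategies, coalgebras with guarded decompositions, and guarded bisimilarity with spans of open pathwise embeddings (Theorem V.1). These comonads were later applied to preservation theorems [AR]. To our knowledge they remain the most general guarded comonads. Three questions were left.

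* Width and depth bounds are obtained for atom and loose guards. For clique guards they require a change of signature.
* Guarded negation is deferred to future work.
* The meaning of Kleisli isomorphism is listed as unknown in [Ab]. Atom-guarded counting logic has since been characterised in [SS], without comonads.

In addition, Theorem V.1 of [AM] fails as literally stated (Example 2.3). Our first theorem repairs and generalises it. Its terms are defined in Section 2.

**Theorem 1.** For every set $\mathfrak B$ of blocks and every depth $1\le d\le\infty$ there is a comonad $G$ on the category of $\sigma$-structures such that, for all $A,B$:

* **(a)** Homomorphisms $GA\to B$ correspond bijectively to winning strategies in the simulation game.
* **(b)** Duplicator wins the bisimulation game iff the cofree coalgebras $FA,FB$ are joined by a span of open pathwise embeddings.
* **(c)** Kleisli isomorphisms correspond bijectively to winning strategies in the bijective game.
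* **(d)** Coalgebra structures on $A$ correspond bijectively to $\mathfrak B$-decompositions of $A$.

The instances include atom, loose and packed guards, guarded negation and unary negation, each at every width and depth.

For clique guards we find the exact boundary.

**Theorem 2.** Fix an arity $r\ge1$ and $1\le k,d\le\infty$. The following are equivalent.

1. For every finite signature of arity at most $r$, there is a comonad $G$ such that $GA\to B$ iff Duplicator wins the clique-guarded simulation game of width $k$ and depth $d$ from $A$ to $B$.
2. $k=1$, or $r\le2$, or both $d=\infty$ and $k\ge r$.

When these hold, one comonad captures both the simulation and the bisimulation game.

Finally, we show that the spans determine the logic itself, even in the finite. For the guarded fragment, the corresponding invariance theorem is due to Otto [O12]. Over arbitrary structures, the guarded and unary negation fragments GNFO and UNFO are the bisimulation-invariant fragments of first-order logic for their respective bisimulations [BCS, CS]. The best finite versions we know assume invariance at a *fixed width* [O13, CS]. We remove that assumption.

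Let $\nu\in\{\mathrm{GN},\mathrm{UN}\}$, and let $G_k$ be the corresponding comonad of width $k$ and unbounded depth. The term $\nu$-bisimilar always refers to unbounded width.

**Theorem 3.**

* **(a)** For all $\sigma,q$ there is $k$ such that every finite $A$ is $\nu$-bisimilar to a finite $M$ with $M\equiv_q G_kA$.
* **(b)** A first-order sentence is invariant under $\nu$-bisimilarity of finite structures iff it is equivalent over finite structures to a $\nu$FO sentence.

The proofs of Theorems 1 and 2 are self-contained. Theorem 3 uses a theorem of Rossman and a theorem of Otto, both stated in Section 4.1.

**Conventions.** The signature $\sigma$ is finite and relational, with arities between $1$ and $r$. A *fact* is a tuple in a specified relation. A set is *guarded* if it has at most one element or lies within the entries of a fact. Substructures are induced, and embeddings are injective and reflect facts. We write $\equiv_q$ for equivalence up to quantifier rank $q$. To *attach* $W$ to $C$ along a partial isomorphism is to take their disjoint union and identify corresponding elements. Both remain substructures of the result.

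## 2. The block comonad

### 2.1 Games

A *block* is a finite nonempty structure $X$ with a family of subsets, called *ports*, that contains $\emptyset$ and is closed under subsets. Fix a set $\mathfrak B$ of blocks and a depth $d$.

A *play* in $A$ is a finite sequence $p=(X_i,g_i,h_i)_{i=1}^n$, with $0\le n\le d$, such that:

* $X_i\in\mathfrak B$ and $h_i:X_i\to A$ is a homomorphism;
* $g_1$ is empty;
* for $i>1$, $g_i$ maps a port of $X_i$ onto a port of $X_{i-1}$, and $h_{i-1}g_i=h_i$ on $\operatorname{dom}g_i$.

Its *shape* is $(X_i,g_i)_i$, and $p|i$ is its prefix of length $i$. A homomorphism $f:A\to B$ sends $p$ to the play $fp=(X_i,g_i,fh_i)_i$.

A pair $(p,p')$ of plays of the same shape is *homomorphic* if $\{(h_ix,h_i'x):x\in t\}$ is a partial homomorphism for every $i$ and every port $t$ of $X_i$. It is *isomorphic* if all these correspondences are partial isomorphisms.

There are three games, each starting from the empty plays.

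* **Simulation.** Spoiler extends $p$, and Duplicator extends $p'$, keeping the pair homomorphic. A winning strategy is a map $S$ on plays that preserves shapes and prefixes and makes every $(p,Sp)$ homomorphic.
* **Bisimulation.** Spoiler may extend either play, and the pair must stay isomorphic. Duplicator wins iff there is a nonempty prefix-closed set $W$ of isomorphic pairs in which every one-move extension of either side can be matched.
* **Bijective** (after Hella [He]). Spoiler names $(X,g)$, Duplicator gives a bijection between the corresponding extensions of $p$ and $p'$, and Spoiler picks a matched pair, which must be isomorphic. A winning strategy is a bijection $S$ on plays that preserves shapes and prefixes and makes every $(p,Sp)$ isomorphic.

The main instances, at width $k\le\infty$, are as follows. Blocks have universes of the form $\{1,\dots,n\}$.

| Instance | Blocks | Ports |
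|---|---|---|
| atom | at most $k$ elements, forming a guarded set | all subsets |
| loose | at most $k$ elements, any two distinct ones in a common fact | all subsets |
| packed [Ma] | at most $k$ *visible* elements; for each pair, one fact containing both, whose other entries are fresh private elements | sets of visible elements |
| GN | all nonempty structures with at most $k$ elements | guarded sets |
| UN | all nonempty structures with at most $k$ elements | sets of size at most $1$ |

The first two rows give the games of [AM], where exactly guarded sets suffice [AM, §VII]. Indeed, a guarded set can be played as a block, glued along its whole overlap with the previous set. Conversely, a move $(X,g,h)$ is answered by $fh$, where $f$ answers the guarded set $h(X)$.

For the last two rows, define the ports of an arbitrary structure by the same rule. A *$\nu$-bisimulation* [BCS, CS] is a nonempty set $Z$ of partial isomorphisms between ports of $A$ and ports of $B$ that satisfies the following condition and its mirror image:

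> For every $f\in Z$ and finite $S\subseteq A$ there is a homomorphism $f':A[S]\to B$ that agrees with $f$ where both are defined and has $f'|t\in Z$ for every port $t\subseteq S$ of $A$.

For $k=d=\infty$, our bisimulation game is $\nu$-bisimilarity. Given $Z$, answer $(X,g,h)$ by $f'h$, where $S=h(X)$ and $f$ is the current correspondence on $\operatorname{im}g$. Conversely, the port correspondences occurring in $W$ form a bisimulation. To treat $f$ and $S$, play a finite substructure containing $S$, $\operatorname{dom}f$ and guards for all the ports involved, glued along $\operatorname{dom}f$.

### 2.2 Construction, and proof of (a) and (c)

Let $h:X\to A$ be a homomorphism from a block. Form $X^h$ by identifying $x$ and $x'$ whenever $\{x,x'\}$ is a port and $hx=hx'$. Then add every fact that lies within the image of a port and whose $h$-image holds in $A$. The induced homomorphism $X^h\to A$ is an embedding on the image of each port.

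The *bag* of a play of length $n\ge1$ is $X_n^{h_n}$. For $n>1$, the map $g_n$ induces a partial isomorphism from this bag to the bag of the predecessor, since both sides embed onto the same substructure of $A$.

To build $GA$, start with disjoint copies of the bags of plays of length one. In order of length, attach a fresh copy of every other bag to its predecessor's bag. Write $[p,x]$ for the element represented by $x$ in the bag of $p$.

Every element has a *birth play*, the shortest play whose bag contains it. A play is *proper* if it is empty or is a birth play. For a prefix-closed set $T$ of plays, let $G_T\subseteq GA$ be the union of their bags. Let $G_p$ be the union of the bags of the prefixes of $p$. The construction gives:

> **(★)** If $(p,p')$ is isomorphic, then $[p|i,x]\mapsto[p'|i,x]$ is an isomorphism $G_p\to G_{p'}$ that preserves the lengths of birth plays.

Define $\varepsilon:GA\to A$ by $\varepsilon[p,x]=h_nx$. Let $p^*$ be the play in $GA$ with the shape of $p$ and maps $x\mapsto[p|i,x]$. Then $\varepsilon p^*=p$, and $(p^*,p)$ is isomorphic.

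A homomorphism $X^h\to B$ is the same as a homomorphism $h':X\to B$ for which $hx\mapsto h'x$ is a partial homomorphism on each port. A homomorphism $GA\to B$ is a family of these, one per nonempty play, compatible with the maps $g_i$. Therefore
$$f\longmapsto(p\mapsto fp^*)$$
is a bijection from $\operatorname{Hom}(GA,B)$ to the winning simulation strategies, natural in $B$.

Strategies compose, so structures and strategies form a category $\mathcal S$. Let $J$ be the functor into $\mathcal S$ that is the identity on objects and sends a homomorphism $f$ to $p\mapsto fp$. The bijection says that $J$ has a left adjoint with object part $G$. Hence $G$ is a comonad, with
$$Gf[p,x]=[fp,x],\qquad \delta[p,x]=[p^*,x].$$
Since $J$ is the identity on objects, the Kleisli category is isomorphic to $\mathcal S$. This proves (a). The invertible strategies are exactly the bijections $S$ preserving shapes and prefixes with every $(p,Sp)$ isomorphic. This proves (c). ∎

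### 2.3 Proof of (d) and (b)

Write $FA=(GA,\delta)$. The following notions follow [JNW, AS, AM].

* An *embedding* of coalgebras is a morphism that is an embedding of structures.
* A *path* is a coalgebra $(P,\gamma)$, possibly empty, in which the birth plays of all $\gamma(c)$ are prefixes of one play.
* A morphism $u:R\to R'$ is a *pathwise embedding* if $ue$ is an embedding for every embedding $e$ of a path into $R$.
* It is *open* if, for all paths $P,Q$ and embeddings $e:P\to R$, $i:P\to Q$, $m:Q\to R'$ with $ue=mi$, some morphism $l:Q\to R$ satisfies $li=e$ and $ul=m$.

**Lemma 2.1.** The subcoalgebras of $FA$ are exactly the $G_T$. The paths among them are exactly the $G_p$, and $p$ can be taken proper.

*Proof.* For a substructure $C\subseteq GA$, the structure $GC$ is the substructure of $GGA$ formed by the bags of plays in $C$. So $C$ is a subcoalgebra iff $\delta(C)\subseteq GC$. If $c$ has birth play $p$, then $\delta c$ has birth play $p^*$, by (★). Thus $\delta c\in GC$ iff $p^*$ is a play in $C$, that is, iff $G_p\subseteq C$. This proves the first claim. The plays $p^*$ are prefixes of one play iff the plays $p$ are. Taking the longest birth play, or the empty play if there is none, proves the second. ∎

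A *$\mathfrak B$-decomposition* of $A$ is a nonempty prefix-closed set $T$ of plays, each a prefix of a proper play in $T$, such that $\varepsilon:G_T\to A$ is an isomorphism. It presents $A$ as a forest of bags of height at most $d$, glued along ports, without redundant branches.

*Proof of (d).* A coalgebra structure $\gamma$ is a coalgebra embedding $(A,\gamma)\to FA$ with left inverse $\varepsilon$. By Lemma 2.1 its image is $G_T$ for a unique decomposition $T$. Conversely, given $T$, transport the coalgebra $G_T$ along $\varepsilon$. Since $G\varepsilon\circ\delta=\mathrm{id}$, the resulting structure map is $(\varepsilon|G_T)^{-1}$. These constructions are mutually inverse. ∎

*Proof of (b).* Let $W$ witness a win for Duplicator. A pair of plays of the same shape is a play in $A\times B$. So $R=G_W$ is a subcoalgebra of $F(A\times B)$, and the projections give $u:R\to FA$ and $v:R\to FB$.

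For $w=(p,p')\in W$, the pair $(w,p)$ is isomorphic. By (★), $u$ maps $G_w$ isomorphically onto $G_p$. By Lemma 2.1, the paths in $R$ are the $G_w$ with $w\in W$ proper. Hence $u$ is a pathwise embedding.

For openness, suppose $w$ is proper and $G_p\subseteq G_{p_1}$. Then $p$ is proper, so it is a prefix of $p_1$. Extend $w$ to $w_1=(p_1,p_1')\in W$. The inverse of $u|G_{w_1}$ is the required lift. The same arguments apply to $v$.

Conversely, let $u:R\to FA$ and $v:R\to FB$ be open pathwise embeddings. Call a play $w$ in a coalgebra $(C,\gamma)$ *internal* if $\gamma w=w^*$. Morphisms preserve internal plays, because $(Gf)w^*=(fw)^*$. The internal plays of $FA$ are exactly the $p^*$: these are internal by the formula for $\delta$, and applying $G\varepsilon$ to $\delta w=w^*$ gives $w=(\varepsilon w)^*$. Put
$$W=\{(\varepsilon uw,\varepsilon vw):w\text{ internal in }R\}.$$
This set is nonempty and prefix-closed.

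Let $w$ be internal, with $uw=p^*$ and $vw=p'^*$. The elements occurring in $w$ form a path $P_w\subseteq R$, because the structure map of $R$ carries them isomorphically onto $G_w$. Both $u$ and $v$ are embeddings on $P_w$, so $(p,p')$ is isomorphic.

If $p_1$ extends $p$, apply openness to $u:P_w\to G_{p_1}$ to get $l:G_{p_1}\to R$. The play $lp_1^*$ is internal, extends $lp^*=luw=w$, and projects to $p_1$. Extensions of $p'$ are handled symmetrically. ∎

**Remark 2.2 (counting logic).** Close the atomic formulas under Boolean connectives and the following quantifiers, for $X\in\mathfrak B$: "there are at least $n$ homomorphisms $h$ from $X$, with prescribed values on a given port, such that $\psi_t(ht)$ holds for every port $t$". On finite structures, Kleisli isomorphism is equivalence for sentences of this logic of depth at most $d$.

Indeed, by induction on $j$, an isomorphic pair is winning for $j$ further rounds of the bijective game iff corresponding ports of its last block agree on formulas of depth $j$. For the step, classify the extensions by the depth-$j$ types of their ports. On two finite structures, each class is defined by one choice of the $\psi_t$. A class-preserving bijection exists iff the class sizes agree.

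**Example 2.3 (why plays must record the gluing).** In [AM], a play is a list of guarded sets, and occurrences of an element in consecutive sets are always identified. Let $A$ be one edge $(a,c)$, and let $B$ have edges $(b,c_1),(b,c_2)$. These are bisimilar for all three guard types.

The play $[\{b,c_1\},\{b,c_2\}]$ gives a path $Q\cong B$ embedded in the cofree coalgebra of [AM] on $B$. Given a span, openness applied to $\emptyset\to Q$ lifts $Q$ to the apex. So $Q$ embeds in the cofree coalgebra on $A$. But the only morphism there comes from the only homomorphism $B\to A$. It sends the play to $[\{a,c\},\{a,c\}]$ and identifies $c_1$ with $c_2$. Hence no span exists. Excluding the empty path does not help, since the empty span would then relate all structures.

## 3. Clique guards: proof of Theorem 2

In the clique game, Spoiler plays cliques of the Gaifman graph of size at most $k$. Duplicator answers with partial homomorphisms onto cliques, or with partial isomorphisms in the two-sided game. Consecutive answers must agree on the overlap.

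**(2) implies (1).** We show that the clique games coincide with the packed games. Theorem 1 then gives (1) and the final assertion.

Every nonempty clique of size at most $k$ is the injective image of the visible part of a packed block, under a homomorphism from that block. Every such homomorphic image of a visible part is a clique. So a packed strategy gives a clique strategy, by always gluing along the whole overlap.

Conversely, let $(X,g,h)$ be a packed move with visible part $V$. Take the answer $f$ to the clique $h(V)$, and put $h'=fh$ on $V$. If $k=1$ or $r\le2$, there are no private elements and we are done. Otherwise $d=\infty$ and $k\ge r$. For each fact $\alpha$ of $X$, the entries of $h\alpha$ are then a legal next move from position $f$. Use Duplicator's answer to that move to define $h'$ on the private elements of $\alpha$. This makes $h'$ a homomorphism, and play continues from $f$.

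**(1) implies (2).** Write $A\preceq B$ for a win in the simulation game. Under (1), $A\preceq B$ implies $A\preceq A\times B$, by pairing $GA\to B$ with the counit. We refute this implication whenever (2) fails. In both examples, each element of $A$ carries its own unary predicate, so its only possible answers are copies of itself.

*Case $2\le k<r$.* Let $A$ have elements $1,\dots,r$ and the fact $R(1,\dots,r)$. Let $B$ be the same with $R$ replaced by another symbol $S$. No move contains the whole fact, so the identity witnesses $A\preceq B$. In $A\times B$, the elements $(1,1)$ and $(2,2)$ are not adjacent. Spoiler wins by playing $\{1,2\}$.

*Case $k\ge r\ge3$ and $d<\infty$.* Let $A$ consist of an $E$-path $v_0,\dots,v_{2d-2}=a$ and the facts $E(a,b)$, $E(a,c)$, $R(b,c,z)$. Its maximal cliques are
$$K_i=\{v_{i-1},v_i\}\ \ (1\le i\le2d-2),\qquad K_{2d-1}=\{a,b,c\},\qquad K_{2d}=\{b,c,z\}.$$
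Only consecutive ones intersect. Obtain $A_1$ by replacing $R$ with $S$, and $A_2$ by deleting the $E$-facts inside $K_1$. Put $B=A_1\sqcup A_2$.

Split Spoiler's moves into maximal runs in which consecutive moves overlap. A run starting inside some $K_j$ with $j\le d$ has every move inside one of $K_1,\dots,K_{2d-1}$. Duplicator answers it by the identity into $A_1$. Any other run has every move inside one of $K_2,\dots,K_{2d}$, and she answers by the identity into $A_2$. Thus $A\preceq B$.

Against $A\times B$, Spoiler starts with $K_d$. Overlapping moves keep Duplicator in the summand she first chooses. If it is $A\times A_2$, he plays $K_d,\dots,K_1$ and reaches a missing $E$-fact. If it is $A\times A_1$, he plays $K_d,\dots,K_{2d-1}$ and wins because $(b,b)$ and $(c,c)$ are not adjacent. Either way he uses $d$ rounds. ∎

Packed guards contain existential quantifiers and admit all gradings. The obstruction for clique guards is the disjunction over the possible witnessing facts.

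## 4. Finite structures: proof of Theorem 3

Fix $\nu$. A *port tuple* lists a port without repetition. It may be empty and has length at most $r$. The plan is to insert copies of the whole of $A$ throughout $G_kA$ without changing the rank-$q$ theory, and then to pass to a finite model. The use of richly branching, locally acyclic covers follows Otto [O12].

### 4.1 Two cited theorems

**Theorem R** (Rossman [Ro, §5]). For every finite relational signature and every $m$ there is $m'$ with the following property. If finite $C,C'$ satisfy the same existential-positive sentences of rank at most $m'$, then they are retracts of finite structures $\tilde C,\tilde C'$ with $\tilde C\equiv_m\tilde C'$.

The *graph* of a family of sets joins two distinct elements if some member contains both. The family is *$n$-acyclic* if this graph has no chordless cycle of length between $4$ and $n$, and every clique of size at most $n$ lies in a member.

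**Theorem O** (Otto [O24, §4.4]). Take finitely many finite nonempty structures $X_v$ (*sites*) and finitely many partial isomorphisms between them (*links*), closed under inverses. For every $n$ there is a finite structure $M$, with a nonempty set of embeddings $X_v\to M$ (*charts*) for each site, such that:

* **(O1)** Every element and fact lies in a chart, and the chart images are $n$-acyclic.
* **(O2)** For every chart $\iota$ of site $v$ and link $\rho$ from $v$ to $v'$, some chart $\iota'$ of site $v'$ satisfies $\iota'\rho=\iota$ on $\operatorname{dom}\rho$.
* **(O3)** If charts $\iota,\iota'$ overlap, then $\iota'^{-1}\iota$ is the composite of the links along some walk between their sites.

We use Theorem R in the following form.

**Lemma 4.1.** For every finite relational signature and every $m$ there is $k$ such that each finite $C$ is a retract of a finite $\tilde C$ for which some $Y$ satisfies $|Y|\le k$, $Y\to C$ and $Y\equiv_m\tilde C$.

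*Proof.* Fix representatives of the finitely many equivalence classes of primitive positive sentences of rank at most $m'$. Let $C'$ be the disjoint union of the canonical structures of those true in $C$. Then $C'\to C$, and Theorem R applies to $C,C'$.

Only finitely many $C'$ arise. For each of them, and each $\equiv_m$-class containing a finite structure that maps to it, fix one such structure. Let $k$ bound their sizes. Take for $Y$ the structure fixed for $C'$ and the class of $\tilde C'$. ∎

### 4.2 Complexes and unravellings

A *template* over $A$ is a pair $(X,h)$, where $X$ is finite and nonempty and $h:X\to A$ is a homomorphism that is an embedding on each port. Let $\mathcal X_k(A)$ be the set of templates with universe $\{1,\dots,n\}$ for some $n\le k$.

Let $\mathcal X$ be a set of templates of bounded size. An *$\mathcal X$-complex* is a structure $M$ with a map $\pi:M\to A$ and a nonempty indexed family of *charts*. A chart of type $(X,h)\in\mathcal X$ is an embedding $\iota:X\to M$ with $\pi\iota=h$. We also call its image a chart. We require that:

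* every element and every fact lies in a chart;
* any two distinct charts intersect in a port of each.

It follows that the ports of $M$ are the ports of its charts, and that a port of $M$ contained in a chart is a port of that chart. Also, $\pi$ is a homomorphism and is an embedding on ports.

A *join tree* is a tree on the charts in which the charts containing any given element form a subtree. For a port $s$, being *$s$-connected* is the equivalence relation on charts containing $s$ that is generated by $b\cap b'\supsetneq s$. In a join tree, two such charts are $s$-connected iff no edge on the path between them has endpoints intersecting in exactly $s$.

The complex is *$n$-rich* if the following holds for all $(X,h)\in\mathcal X$ and all port tuples $\bar s$ of $M$ and $\bar x$ of $X$ with $\pi\bar s=h\bar x$:

> There are $n$ charts $\iota$ of type $(X,h)$ with $\iota\bar x=\bar s$, no two of which are $s$-connected.

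An *$\mathcal X$-unravelling* is an $\mathcal X$-complex that has a join tree and is $n$-rich for all $n$.

We will attach complexes with join trees along port tuples that have equal $\pi$-images. The result is a complex. It has a join tree, obtained by adding an edge between charts containing the two tuples. By the edge criterion above, charts that were not $s$-connected remain so.

**Lemma 4.2.** For nonempty $A$, the structure $G_kA$ is an $\mathcal X_k(A)$-unravelling.

*Proof.* Take $\pi=\varepsilon$ and the bags as charts. The ports of $X^h$ are exactly the images of the ports of $X$, so each bag is a template, after renumbering. Join the roots of the forest of nonempty plays to obtain a join tree. The intersection of two bags lies in every gluing set on the path between them, so it is a port of each.

For richness, take a play whose bag contains $\bar s$ and extend it by $(X,g,h)$, gluing $\bar x$ to $\bar s$. Repeat this move, each time gluing along $\bar x$ only. Since $X^h=X$, this gives infinitely many charts of type $(X,h)$, separated by edges with intersection exactly $s$. ∎

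The next lemma is a form of Halin's theorem on chordal graphs [Ha]. We include a proof.

**Lemma 4.3.** A complex has a join tree iff its charts are $n$-acyclic for all $n$.

*Proof.* Subtrees of a tree have a chordal intersection graph and the finite Helly property. This gives one direction.

For the other, let $\Gamma$ be the graph of the charts. It is chordal, and its cliques have bounded size. Starting from one chart, we grow by transfinite recursion a set $\mathcal T$ of charts with a join tree. With $S=\bigcup\mathcal T$, we maintain two conditions:

1. Every clique in $S$ lies in a member of $\mathcal T$.
2. For every component $K$ of $\Gamma-S$, its neighbourhood $N(K)\subseteq S$ is a clique.

Given a component $K$, choose $y\in K$ with the most neighbours in $N(K)$. Suppose it misses $u\in N(K)$. Take a shortest path from $y$ to $u$ through $K$. Every neighbour of $y$ in $N(K)$ is adjacent to both ends of this path, so by chordality to all its vertices. The vertex before $u$ then has more neighbours in $N(K)$ than $y$ does, a contradiction.

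So some chart $b$ contains the clique $N(K)\cup\{y\}$. We have $b\subseteq K\cup N(K)$, hence $b\cap S=N(K)$. Join $b$ to a member of $\mathcal T$ containing $N(K)$. New cliques, and the neighbourhoods of new components, lie in $b$. So both conditions persist.

They also persist at limits, since a violation involves only a finite clique or a finite path. When $S$ is everything, join each remaining chart as a leaf to a member containing it. ∎

**Lemma 4.4.** Let $M_n$ be an $n$-rich, $n$-acyclic $\mathcal X_n$-complex over $A_n$, where all templates use structures $X$ from a fixed finite set. A nonprincipal ultraproduct of the $M_n$ is an unravelling for the ultraproduct of the $\mathcal X_n$.

*Proof.* Treat charts and templates as additional sorts. By Łoś's theorem, the ultraproduct is a complex and is $n$-acyclic for all $n$. Lemma 4.3 gives a join tree. For $m$-richness, choose $m$ suitable charts in almost every factor. A finite chain making two of their limits $s$-connected would give such a chain in almost every factor. ∎

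**Lemma 4.5.** Let $M$ be an $\mathcal X$-unravelling over $A$, and $M'$ an $\mathcal X'$-unravelling over $B$. Let $Z$ be a set of pairs of equally long tuples from $A$ and $B$. Call $(X,h)\in\mathcal X$ and $(X,h')\in\mathcal X'$ *matched* if $(h\bar x,h'\bar x)\in Z$ for all port tuples $\bar x$ of $X$.

Suppose that whenever $(X,h)\in\mathcal X$, $\bar x$ is a port tuple and $(h\bar x,\bar b)\in Z$, some matched $(X,h')$ has $h'\bar x=\bar b$. Suppose also the mirror condition. Then $(M,\bar s)\equiv(M',\bar s')$ for all port tuples with $(\pi\bar s,\pi'\bar s')\in Z$.

Moreover, an inclusion of $\mathcal X$-unravellings that extends the chart family and a join tree is elementary.

*Proof.* Consider finite nonempty sets $\mathcal T,\mathcal T'$ of charts, each connected in some join tree, with a bijection $\iota\mapsto\iota'$ between them that pairs matched types. Call a bijection $f:\bigcup\mathcal T\to\bigcup\mathcal T'$ *good* if $f\iota=\iota'$ for all $\iota\in\mathcal T$.

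Any chart meets $\bigcup\mathcal T$ inside the nearest member of $\mathcal T$. So every fact within $\bigcup\mathcal T$ lies in a member, and likewise for $\mathcal T'$. Hence good maps are partial isomorphisms. The hypothesis and richness give a good map on one chart that sends $\bar s$ to $\bar s'$.

For the back-and-forth property, it suffices by symmetry to extend $f$ to a chart $b\notin\mathcal T$ adjacent in the join tree to some $c\in\mathcal T$. Let $t=b\cap c=b\cap\bigcup\mathcal T$ and $t'=f(t)$. The type of $c$ is matched with that of its partner $c'$. So the hypothesis and richness supply a chart $b'$, of type matched with that of $b$, whose correspondence with $b$ agrees with $f$ on $t$. By richness we may take $b'$ not $t'$-connected to any member of $\mathcal T'$.

On the tree path from $c'$ to $b'$, some edge beyond the last node in $\mathcal T'$ therefore has intersection exactly $t'$. Delete this edge and add the edge $c'b'$. The two sides of the deleted edge share exactly the elements of $t'$, so the result is again a join tree. In it $\mathcal T'\cup\{b'\}$ is connected, and $b'\cap\bigcup\mathcal T'=t'$. Thus $f$ extends to a good map covering $b$.

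For the last assertion, take $Z$ to be equality. The identity on the union of any finite subtree of the smaller complex is good. ∎

### 4.3 Finite approximations

**Lemma 4.6.** Let $A$ and $\mathcal X$ be finite, and let $V$ be an $\mathcal X$-unravelling. For every $q$ there is a finite $1$-rich $\mathcal X$-complex $M\equiv_qV$.

*Proof.* Fix $n$. Take a site $(X,h,y)$, a copy of $X$, for every $(X,h)\in\mathcal X$ and every $y=(y_0,\dots,y_r)\in\{1,\dots,n\}^{r+1}$. Put a link $\bar x\mapsto\bar x'$ from $(X,h,y)$ to $(X',h',y')$ whenever $\bar x,\bar x'$ are port tuples of a common length $\ell\ge1$ with
$$h\bar x=h'\bar x'\qquad\text{and}\qquad y_i=y_i'\ \text{ for all }i<\ell.$$
Let $M_n$ be given by Theorem O. By (O3), the maps $h$ combine into a map $\pi$, and distinct charts meet in a port of each. So $M_n$ is an $n$-acyclic $\mathcal X$-complex.

If two charts share more than $\ell$ elements, every link on the walk in (O3) has length greater than $\ell$. So they have the same label $y_\ell$. Hence $s$-connected charts have the same label $y_{|s|}$.

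A link of length $|s|$ leaves that label unconstrained. Therefore (O2) provides the charts required for richness with all $n$ values of the label. For $s=\emptyset$, use instead that every site has a chart. Thus $M_n$ is $n$-rich.

By Lemma 4.4, a nonprincipal ultraproduct of the $M_n$ is an $\mathcal X$-unravelling. By Lemma 4.5, with $Z$ equality, it is elementarily equivalent to $V$. There are finitely many sentences of rank $q$ up to equivalence, so some $M_n\equiv_qV$. ∎

### 4.4 Inserting copies of $A$

Write $C\preccurlyeq_qC'$ if $C\subseteq C'$ and every finite tuple of $C$ has the same rank-$q$ type in both.

We use a standard composition principle. Suppose that pieces attached to a structure $C$ are replaced by pieces that are $\equiv_q$ to them over the attaching tuples. Then tuples of $C$ keep their rank-$q$ types. If each piece is replaced by a $\preccurlyeq_q$-extension, the whole structure is replaced by a $\preccurlyeq_q$-extension. In both cases Duplicator copies moves in $C$ and plays separately in each piece.

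**Proposition 4.7.** For every $q$ there is $k$ such that every finite nonempty $A$ has

* a template $(D,h)$ with a homomorphism $\lambda:A\to D$ satisfying $h\lambda=\mathrm{id}$, and
* an $(\mathcal X_k(A)\cup\{(D,h)\})$-unravelling $V$ with $V\equiv_qG_kA$.

*Proof.* We will colour $A$ by types taken in $G_kA$. The colouring depends on $k$, but the set of available colours does not. This lets us choose $k$ first.

**Step 1: the choice of $k$.** A *colour* is a rank-$q$ $\sigma$-type of a tuple of length at most $r$. A *diagram* $\theta$ is a $\sigma$-structure on $\{1,\dots,\ell\}$, $1\le\ell\le r$, whose universe is guarded, with a colour for each nonempty port tuple. Let $\tau$ be the finite signature with an $\ell$-ary symbol $P_\theta$ for each diagram.

For a $\tau$-structure $C$, define a coloured $\sigma$-structure $C^\circ$, with colours treated as relations. Its elements are those occurring in facts of $C$. For each fact $P_\theta(\bar c)$, copy the facts and colours of $\theta$ along $i\mapsto c_i$. This is a fixed first-order interpretation. So there is $m$ such that
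$$C\equiv_mC'\quad\Longrightarrow\quad C^\circ\equiv_{(q+1)r}C'^\circ .$$
Choose $k\ge r$ by Lemma 4.1 for $\tau$ and $m$.

**Step 2: the template $D$.** Let $U=G_kA$. Since $k\ge r$, every port tuple $\bar a$ of $A$ equals $\pi\bar s$ for some port tuple $\bar s$ of $U$. Fix one, and write $U_{\bar a}=(U,\bar s)$. Let $\chi(\bar a)$ be its rank-$q$ type. By Lemma 4.5:

> **(†)** In every $\mathcal X_k(A)$-unravelling, every port tuple over $\bar a$ has rank-$q$ type $\chi(\bar a)$.

Colour $A$ by $\chi$, and colour each template $(X,h)$ by $\chi\circ h$. Encode $A$ as a $\tau$-structure $C$ by letting $P_\theta(\bar a)$ hold iff $i\mapsto a_i$ is a colour-preserving embedding of $\theta$ into $A$. Then $C^\circ=A$.

Let $f:C'\to C$ be a homomorphism, with $C'$ finite. It induces a colour-preserving homomorphism $C'^\circ\to A$. This map is an embedding on each $P_\theta$-tuple, because the image of that tuple is an exact copy of $\theta$. Every nonempty port of $C'^\circ$ lies within such a tuple. So $C'^\circ$, if nonempty, is a template whose colouring is $\chi\circ f$.

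Apply Lemma 4.1 to $C$, and apply $(\cdot)^\circ$ to the two structures it yields. We obtain a template $(D,h)$ with a section $\lambda$, and a template $(Y,h_Y)\in\mathcal X_k(A)$, such that
$$D\equiv_{(q+1)r}Y\quad\text{as coloured structures.}$$

**Step 3: rank $q$ does not detect $D$.** For a template $(X,f)$, let $X^+$ be $X$ with a copy of $U_{f\bar x}$ attached along each port tuple $\bar x$, including the empty one. We claim that
$$(D^+,\bar x)\equiv_qU_{h\bar x}\qquad\text{for every port tuple }\bar x\text{ of }D.\tag{‡}$$

Choose $\bar y$ with $(D,\bar x)\equiv_{qr}(Y,\bar y)$ as coloured structures. Then $\bar y$ is a port tuple of the same colour as $\bar x$.

Duplicator wins the $q$-round game on $(D^+,\bar x)$ and $(Y^+,\bar y)$ as follows. She answers moves in $D$ or $Y$ using the game on the coloured structures. When Spoiler first enters an attached piece, she plays the at most $r$ entries of its attaching tuple in that game. The answer is a port tuple of the same colour, so the piece attached there is $\equiv_q$ to Spoiler's piece over the attaching tuples. She pairs these two pieces and follows a winning strategy between them from then on. Distinct attaching tuples receive distinct answers, and every fact lies in the central template or in one piece. So she maintains a partial isomorphism.

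Now $Y^+$ is an $\mathcal X_k(A)$-unravelling, since $Y\in\mathcal X_k(A)$ and every port of $Y^+$ is a port of a copy of $U$. By (†), $(Y^+,\bar y)$ has type $\chi(h_Y\bar y)=\chi(h\bar x)$. This proves (‡).

**Step 4: inserting $D$ everywhere.** Form $U'$ from $U$ as follows. For all port tuples $\bar s$ of $U$ and $\bar x$ of $D$ with $\pi\bar s=h\bar x$, attach infinitely many copies of $(D^+,\bar x)$ along $\bar s$. Form $U''$ in the same way, with $U_{h\bar x}$ in place of $(D^+,\bar x)$.

The complex $U''$ is an $\mathcal X_k(A)$-unravelling, so $U\subseteq U''$ is elementary by Lemma 4.5. By (‡) and composition, tuples of $U$ have the same rank-$q$ types in $U'$ and $U''$. Hence $U\preccurlyeq_qU'$.

Put $V_0=U$. Obtain $V_{n+1}$ from $V_n$ by extending to $U'$ each copy of $U$ created at stage $n$. For $n\ge1$, these copies are pieces attached to the rest of $V_n$. So composition gives $V_n\preccurlyeq_qV_{n+1}$ for all $n$. Let $V=\bigcup_nV_n$. The Tarski–Vaught chain argument, restricted to formulas of rank at most $q$, gives $U\preccurlyeq_qV$.

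The complex $V$ has a join tree, and each of its ports is a port of some copy of $U$. That copy supplies richness for $\mathcal X_k(A)$. The copies of $D^+$ attached to it supply richness for $(D,h)$. So $V$ is the required unravelling. ∎

### 4.5 Proof of Theorem 3

**(a)** If $A$ is empty, take $M=A$. Otherwise take $k,D,\lambda,V$ from Proposition 4.7. Lemma 4.6 gives a finite $1$-rich complex $M\equiv_qV\equiv_qG_kA$. We show that
$$Z=\{\pi|s:s\text{ a port of }M\}$$
is a $\nu$-bisimulation.

From $M$ to $A$, use $\pi$ itself. For the other direction, let $\bar s$ be a port tuple of $M$. Then $\lambda\pi\bar s$ is a port tuple of $D$ over $\pi\bar s$. By richness, some chart $\iota$ of type $(D,h)$ sends it to $\bar s$. The homomorphism $j=\iota\lambda:A\to M$ satisfies $\pi j=\mathrm{id}$ and $j\pi\bar s=\bar s$. For every port $t$ of $A$, the set $j(t)$ is a port of $M$, and $j|t$ is the inverse of $\pi|j(t)\in Z$. So $j$ supplies all the required answers.

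**(b)** Sentences of UNFO are built from atoms, including equalities, by $\wedge$, $\vee$, $\exists$ and negation of formulas with at most one free variable. GNFO also allows $\alpha\wedge\neg\psi$, where the atom $\alpha$ contains all free variables of $\psi$. Both logics are invariant under their bisimulations [CS, BCS].

Conversely, let $\varphi$ have rank $q$ and be invariant on finite structures. By (a), there is $k$ such that
$$A\models\varphi\iff G_kA\models\varphi\qquad\text{for all finite }A.$$

Suppose that $\varphi$ is not equivalent in the finite to a $\nu$FO sentence. Enumerate the $\nu$FO sentences, starting with $\exists x\,x=x$. They are closed under Boolean operations. So for each $n\ge1$ there are finite $A_n\models\varphi$ and $B_n\models\neg\varphi$ that agree on the first $n$ sentences. Both are nonempty.

Fix a nonprincipal ultrafilter. Let $A,B,M,M'$ be the ultraproducts of $A_n$, $B_n$, $G_kA_n$ and $G_kB_n$. Then $M\models\varphi$ and $M'\models\neg\varphi$. The structures $A$ and $B$ are $\aleph_1$-saturated and satisfy the same $\nu$FO sentences. For fixed $X$, being a template is a quantifier-free condition on $h$. So by Lemmas 4.2–4.4, $M$ and $M'$ are unravellings for $\mathcal X_k(A)$ and $\mathcal X_k(B)$.

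Let $Z$ consist of the pairs of tuples from $A$ and $B$ that satisfy the same $\nu$FO formulas. We check the hypothesis of Lemma 4.5. Take $(X,h)\in\mathcal X_k(A)$ and a port tuple $\bar x$ with $(h\bar x,\bar b)\in Z$. Regard the elements of $X$ as variables, and let $\Sigma$ be the set of $\nu$FO formulas true under $h$.

Since $\nu$FO is closed under $\wedge$ and $\exists$, the set $\Sigma$ is finitely satisfiable in $B$ with $\bar x=\bar b$. Saturation gives $h':X\to B$ satisfying $\Sigma$, with $h'\bar x=\bar b$. It is a homomorphism.

Suppose a $\nu$FO formula $\psi(\bar t)$ is false under $h$, where $\bar t$ is a port tuple of $X$. Then $\Sigma$ contains $\neg\psi$, or contains $\alpha\wedge\neg\psi$ for a fact $\alpha$ of $X$ covering $\bar t$. Therefore $(h\bar t,h'\bar t)\in Z$ for every port tuple $\bar t$. In particular $h'$ is an embedding on ports, and $(X,h')$ is a matched template. The mirror condition is proved in the same way.

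Lemma 4.5, applied to the empty tuples, gives $M\equiv M'$. This contradicts $M\models\varphi$ and $M'\models\neg\varphi$. ∎
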